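\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage{enumitem}
\setlist[itemize]{label={$\bullet$}, leftmargin=36pt, itemsep=3pt}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\VMO}{\mathrm{VMO}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title[Sharp weak--strong uniqueness for cross-diffusion systems]{Sharp weak--strong uniqueness and nonuniqueness \\ for general cross-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two bounded weak solutions to a non-degenerate cross-diffusion system with entropy structure and the same initial datum are shown to coincide if one of them has vanishing mean oscillation in space at each time. No additional gradient bound, no positivity, and no uniformity in time are required, and volume filling is allowed. Conversely, in every space dimension $d\ge1$, a smooth system of this class is constructed that has a continuum of bounded weak solutions with the same smooth initial datum. As a consequence, the condition $\na v\in L^q(0,T;L^p(\Omega))$ guarantees weak--strong uniqueness if and only if $2/q+d/p\le 1$ and $p>1$. This extends and corrects a recent result of Geltner, Heitzinger, and J\"ungel. Uniqueness follows from a weighted entropy estimate and Hardy's inequality in time, while the counterexample is built from a spiraling self-similar singularity.
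\end{abstract}

\maketitle

\section{Introduction}

For many cross-diffusion systems, an entropy structure provides global bounded weak solutions \cite{Jue15}. Their uniqueness is known only in special cases. The usual substitute is weak--strong uniqueness: a solution with some extra regularity is the only weak solution with its initial datum. This raises two questions. How much extra regularity is needed? And is any needed at all, at least if the initial datum is smooth?

We answer both questions for the class of non-degenerate systems with entropy structure. Two solutions can separate only at a time at which their common value has a mean oscillation of a definite size on arbitrarily small balls. Such a time can be reached from smooth data, and the solutions may then indeed separate.

\subsection{Model equations and definitions}

Let $\Omega\subset\R^d$ ($d\ge1$) be a bounded domain with outer normal $\nu$, and let $T>0$. We study the system
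\begin{align}
  & \pa_t u = \diver(A(u)\na u) + r(u)\quad\mbox{in }\Omega\times(0,T), \label{1.eq} \\
  & u(0)=u^0\quad\mbox{in }\Omega,\qquad
  A(u)\na u\cdot\nu=0\quad\mbox{on }\pa\Omega\times(0,T), \label{1.bic}
\end{align}
for $u=(u_1,\ldots,u_N)$, where $A(u)\in\R^{N\times N}$ and $\na u\in\R^{N\times d}$. The solutions take values in a compact convex set $\K\subset\R^N$, and
\[
  Z=\operatorname{span}\{u-v: u,v\in\K\}
\]
is the space of directions in $\K$. Without volume filling, one may take $\K=[0,L]^N$ and $Z=\R^N$. The volume-filling constraint $\sum_{i=1}^nu_i=1$ corresponds to $Z=\{z:\sum_{i=1}^nz_i=0\}$. Positive definiteness and inequalities between matrices refer to the associated quadratic forms; they do not include symmetry.

\begin{definition}[Bounded weak solution]\label{def.weak}
A function $u:\Omega\times(0,T)\to\K$ is a {\rm bounded weak solution} to \eqref{1.eq}--\eqref{1.bic} if $u\in L^2(0,T;H^1(\Omega))$, $\pa_tu\in L^2(0,T;H^1(\Omega)')$, $u(0)=u^0$, and
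\[
  \int_0^T\langle\pa_tu,\phi\rangle dt+\int_0^T\int_\Omega A(u)\na u:\na\phi\,dxdt
  =\int_0^T\int_\Omega r(u)\cdot\phi\,dxdt
\]
for every $\phi\in L^2(0,T;H^1(\Omega;\R^N))$.
\end{definition}

Such a solution belongs to $C^0([0,T];L^2(\Omega))$, so $u(t)$ is defined for every $t$. We set $\Omega_\rho(x)=\Omega\cap B_\rho(x)$, write $f_{x,\rho}$ for the mean of $f$ over $\Omega_\rho(x)$, and define
\[
  [f]_R=\sup_{x\in\overline\Omega,\ 0<\rho\le R}
  \bigg(\frac{1}{|\Omega_\rho(x)|}\int_{\Omega_\rho(x)}|f-f_{x,\rho}|^2dy\bigg)^{1/2},
  \qquad [f]_0=\lim_{R\to0}[f]_R.
\]
The function $f$ has vanishing mean oscillation, $f\in\VMO(\Omega)$, if $[f]_0=0$. On Lipschitz domains, this space contains $C^0(\overline\Omega)$ and $W^{1,d}(\Omega)$.

\begin{definition}[Strong solution]\label{def.str}
A {\rm strong solution} is a bounded weak solution $v$ such that $v(t)\in\VMO(\Omega)$ for every $t\in[0,T)$.
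\end{definition}

Earlier weak--strong uniqueness results ask for considerably more. In \cite{ChJu19,HoBu22}, the strong solution has a bounded gradient; see also \cite{HJT22,LaMa23} for further models. The closest work is that of Geltner, Heitzinger, and J\"ungel \cite{GHJ26}. They removed the positivity assumption on $v$ by means of the glued entropy of \cite{BRZ22} and stated weak--strong uniqueness under the condition $\na v\in L^2(0,T;L^p(\Omega))$ with $p>d$.

The time exponent in that statement needs to be corrected. At the end of \cite[Sec.~2.2]{GHJ26}, Young's inequality is applied to
\[
  \|\na(u-v)\|_{L^2(\Omega)}^{2d/p}\|u-v\|_{L^2(\Omega)}^{2-2d/p}\|\na v\|_{L^p(\Omega)}^2.
\]
This produces the power $2p/(p-d)$ of $\|\na v\|_{L^p(\Omega)}$ instead of the power $2$. Hence, the argument of \cite{GHJ26} proves uniqueness under the Serrin-type condition
\begin{equation}\label{1.serrin}
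  \na v\in L^q(0,T;L^p(\Omega)),\qquad \frac2q+\frac dp\le1,\quad p>d.
\end{equation}
We show that \eqref{1.serrin} is a special case of Definition \ref{def.str}, and that the statement with $q=2$ is false for every $p<\infty$.

Smallness of the mean oscillation is a classical regularity and continuation criterion for parabolic systems \cite{BRZ22,GiSt82,Le16}. For scalar equations, Auscher and Bechtel \cite{AuBe26} proved the uniqueness of bounded weak solutions with uniformly continuous data, and they asked about systems and about rougher data. Nonuniqueness is known for cross-diffusion systems with drift and a rank-one diffusion matrix \cite{CJSY26,ElPa26}, for the harmonic map flow \cite{Cor90}, and for gradient flows of quasiconvex functionals \cite{MRS05}. Singularities emerging from regular data were constructed in \cite{SJM86} for $d\ge3$, in \cite{Moo17,Moo18} for $d\ge2$, and recently in \cite{AEK26} for linear equations with complex coefficients and $d=1$. We are not aware of an earlier nonuniqueness example for \eqref{1.eq} with a smooth, uniformly positive definite matrix $A(u)$.

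\subsection{Main results}

Our hypotheses are as follows.
\begin{itemize}
\item[(A1)] Domains: $\Omega\subset\R^d$ is a bounded Lipschitz domain, and $\K\subset\R^N$ is compact and convex.
\item[(A2)] Coefficients: $A:\K\to\R^{N\times N}$ and $r:\K\to\R^N$ are Lipschitz continuous.
\item[(A3)] Entropy: There exist $h\in C^2(\R^N)$ and $\lambda>0$ such that
\[
  z^Th''(u)z\ge\lambda|z|^2,\quad z^Th''(u)A(u)z\ge\lambda|z|^2
  \quad\mbox{for all }u\in\K,\ z\in Z.
\]
\end{itemize}
The coercive and the hypocoercive systems of \cite[Theorems 1 and 2]{GHJ26}, whose entropies are singular at $u_i=0$, satisfy these assumptions; see Lemma \ref{lem.glued}. Systems in which one species does not diffuse, as in \cite[Sec.~4.9]{GHJ26}, are not considered here.

\subsection*{Uniqueness}

\begin{theorem}[Weak--strong uniqueness]\label{thm.wsu}
Assume (A1)--(A3). If a bounded weak solution $u$ and a strong solution $v$ have the same initial datum, then $u(t)=v(t)$ for all $t\in[0,T]$. More generally, there exists $\eps_0>0$, depending only on $\Omega$, $\K$, $A$, $r$, and $h$, such that the conclusion holds for every bounded weak solution $v$ satisfying
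\[
  [v(t)]_0<\eps_0\quad\mbox{for every }t\in[0,T).
\]
\end{theorem}

The scale below which the oscillation of $v(t)$ is small may depend on $t$ in an arbitrary way. The reason is the next result, in which neither solution is assumed to be strong.

\begin{theorem}[Short-time uniqueness of weak solutions]\label{thm.loc}
Assume (A1)--(A3). There exists $\eps_0>0$, depending only on $\Omega$, $\K$, $A$, $r$, and $h$, with the following property. If $[u^0]_R\le\eps_0$ for some $R\in(0,1]$, then any two bounded weak solutions to \eqref{1.eq}--\eqref{1.bic} coincide for $0\le t\le\min\{T,\eps_0^2R^2\}$.
\end{theorem}

\subsection*{Nonuniqueness}

The oscillation condition cannot be dropped from Theorem \ref{thm.wsu}, and Theorem \ref{thm.loc} does not extend to all times, even for smooth data.

\begin{theorem}[Nonuniqueness from smooth data]\label{thm.non}
Let $d\ge1$, let $\Omega\subset\R^d$ be a bounded smooth domain, and let $x_*\in\Omega$. Set $N=3d+13$, $\K=[0,2]^N$, and $r=0$. There exist $t_*,\sigma_0>0$, $A\in C^\infty(\R^N;\R^{N\times N})$, and bounded weak solutions $u^\sigma$, $0\le\sigma\le\sigma_0$, to \eqref{1.eq}--\eqref{1.bic} with $T=2t_*$ and with values in $[\frac12,\frac32]^N$ such that:
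\begin{itemize}
\item[\rm (i)] The matrix $A$ is uniformly positive definite and equals the identity outside $[\frac12,\frac32]^N$. For the Boltzmann entropy $h_B(u)=\sum_{i=1}^Nu_i(\log u_i-1)$, the matrix $h_B''A$ is uniformly positive definite on $(0,2)^N$. If $\Omega$ is a ball with center $x_*$, then $A$ is symmetric.
\item[\rm (ii)] Each $u^\sigma$ is smooth on $(\overline\Omega\times[0,T])\setminus\{(x_*,t_*)\}$, and
\begin{equation}\label{1.grad}
  |\na u^\sigma(x,t)|\le\frac{C}{|x-x_*|+|t-t_*|^{1/2}}.
\end{equation}
\item[\rm (iii)] For $t\le t_*$, the function $u^\sigma(t)$ does not depend on $\sigma$. The common initial datum is smooth and constant near $\pa\Omega$. For every $t\in(t_*,T]$, the functions $u^\sigma(t)$ are pairwise different.
\end{itemize}
\end{theorem}

By (i), this system satisfies (A1)--(A3) with $h(u)=|u|^2/2$. It also satisfies the hypotheses of \cite[Theorem 1]{GHJ26}, with $n=N$, $m_i=1$, and $a_i=1$ in the notation of that paper. Since \eqref{1.grad} implies that $\na u^\sigma\in L^2(0,T;L^p(\Omega))$ for all $p<\infty$, it is a counterexample to that theorem as stated.

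\subsection*{The sharp range of exponents}

Our last result decides every Lebesgue condition on the gradient; see also Table \ref{table}.

\begin{theorem}[Sharp gradient condition]\label{thm.sharp}
Let $1\le p,q\le\infty$.
\begin{itemize}
\item[\rm (i)] Let $2/q+d/p\le1$ and $p>1$. Under (A1)--(A3), every bounded weak solution $v$ with $\na v\in L^q(0,T;L^p(\Omega))$ is a strong solution. Thus, it is the only bounded weak solution with its initial datum.
\item[\rm (ii)] For all other pairs $(p,q)$ and every bounded smooth domain $\Omega$, there exist $T>0$ and a system satisfying (A1)--(A3) that has infinitely many bounded weak solutions with gradient in $L^q(0,T;L^p(\Omega))$ and with the same initial datum.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\caption{Conditions on the solution $v$ and the validity of weak--strong uniqueness in the class (A1)--(A3).}
\label{table}
\begin{tabular}{|l|l|l|}
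\hline
Condition & Uniqueness & Thm. \\ \hline
$v(t)\in\VMO(\Omega)$ for each $t$, e.g.\ $v(t)\in C^0(\overline\Omega)$ & holds & \ref{thm.wsu} \\
$\na v\in L^q_tL^p_x$, $2/q+d/p\le1$, $p>d$ & holds, cf.\ \cite{GHJ26} & \ref{thm.sharp} \\
$\na v\in L^\infty_tL^d_x$, $d\ge2$ & holds & \ref{thm.sharp} \\
$\na v\in L^\infty_tL^1_x$, $d=1$ & fails & \ref{thm.sharp} \\
$\na v\in L^q_tL^p_x$, $2/q+d/p>1$ & fails, even for smooth data & \ref{thm.non}, \ref{thm.sharp} \\ \hline
\end{tabular}
\end{table}

\subsection{Key ideas of the proofs}

The entropy estimate for the difference $w=u-v$ contains the critical term $\int|w|^2|\na v|^2dx$. We control it by the dissipation of $v$ itself. First, a local entropy inequality and an $\eps$-regularity argument in the spirit of \cite{BRZ22,GiSt82} show that every weak solution stays, for a short time, uniformly close to the mollification $\bar u$ of $u^0$ at scale $\sqrt t$. Then we differentiate the quartic functional
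\[
  \int_\Omega|w|^2\,(v-\bar u)^TH(v-\bar u)\,dx,\qquad H\approx h''(\bar u).
\]
Its derivative contains the critical term with a good sign, and all other terms carry a small factor. Weights of a similar kind appear in the uniqueness theory for harmonic maps \cite{JaKa79}. The derivatives of $\bar u$ produce the singular term $\int|w|^2t^{-1}dx$, which we absorb by Hardy's inequality in $H^1(\Omega)'$. This gives Theorem \ref{thm.loc}. Theorem \ref{thm.wsu} follows by restarting at the last time of coincidence, as in the endpoint uniqueness theorem for the Navier--Stokes equations \cite{KoSo96}.

For Theorem \ref{thm.non}, we prescribe the solutions and determine the matrix afterwards, as in \cite{Moo17,SJM86}. If $\pa_tu=\diver F$ and the $d\times d$ matrix $(\na u)^TF$ is positive definite, then $F=A\na u$ for some positive definite matrix $A$. We construct such a pair with a singularity at one point of space-time, using the spiraling self-similar ansatz of \cite{Moo18}. The pointwise positivity is achieved by a small wave that oscillates rapidly in time and redistributes the entropy production in space. Further components ensure that $A$ is a smooth function of $u$. Finally, we add a forward self-similar mode that starts at the singular point with an arbitrary amplitude. That scale-invariant singular data may cause nonuniqueness is an idea familiar from \cite{Cor90,JiSv15}.

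Theorems \ref{thm.wsu} and \ref{thm.loc} are proved in Section \ref{sec.uniq}, Theorem \ref{thm.non} in Section \ref{sec.non}, and Theorem \ref{thm.sharp} in Section \ref{sec.sharp}. Section \ref{sec.ex} contains applications.


\section{Proof of Theorems \ref{thm.wsu} and \ref{thm.loc}}\label{sec.uniq}

After relating (A3) to the singular entropies of \cite{GHJ26}, we derive local entropy estimates, turn them into a pointwise bound near the initial time, and prove uniqueness.

\subsection{The glued entropy}

The following lemma is essentially contained in \cite{BRZ22,GHJ26}. Since we only need a $C^2$ entropy, the proof is short.

\begin{lemma}\label{lem.glued}
Let $\K=\overline{\mathcal D}$, where either $\mathcal D=(0,L)^N$ and $\kappa=0$, or $\mathcal D=\{u\in(0,1)^n:\sum_{i=1}^nu_i=1\}\times(0,L)^{N-n}$ and $\kappa\ge0$. Let $h_0$ have the block diagonal Hessian $h_0''(u)=\operatorname{diag}(u_1^{m_1-2},\ldots,u_n^{m_n-2},b)$, where $1\le m_i<2$ and $b$ is a constant positive definite matrix. Let $A$ be continuous on $\K$. Suppose that there are $c_A,C_A,\lambda_0>0$ such that, for $u\in\mathcal D$,
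\begin{align*}
  & A_{ij}=a_i\delta_{ij}+a_{ij},\quad a_i(u)\ge c_A,\quad |a_{ij}(u)|\le C_Au_i^{2-m_i}
  \quad\mbox{for }i\le n,\ j\le N, \\
  & z^Th_0''(u)A(u)z\ge\lambda_0|z|^2-\kappa\bigg(\sum_{i=1}^nz_i\bigg)^2\quad\mbox{for }z\in\R^N.
\end{align*}
Then (A3) holds.
\end{lemma}

\begin{proof}
For $0<\delta<1$, let $h\in C^2(\R^N)$ have the Hessian obtained from $h_0''$ by replacing $u_i$ by $\max\{u_i,\delta\}$. It is uniformly positive definite on $\K$. Fix $u\in\mathcal D$ and $z\in Z$. Write $z=z'+z''$, where $z''$ collects the components with $i\le n$ and $u_i<\delta$. Then
\[
  (z')^Th''Az'=(z')^Th_0''Az'\ge\lambda_0|z'|^2-\kappa n|z''|^2.
\]
The off-diagonal entries of $h''A$ are bounded independently of $\delta$. The diagonal entries belonging to $z''$ are at least $c_A\delta^{m-2}-C_A$, where $m=\max_im_i<2$. Hence,
\[
  z^Th''Az\ge\lambda_0|z'|^2+(c_A\delta^{m-2}-C)|z''|^2-C|z'||z''|\ge\frac{\lambda_0}{2}|z|^2
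\]
for small $\delta$. The inequality extends to $\K$ by continuity.
\end{proof}

\subsection{Local entropy estimates}

In the rest of this section, (A1)--(A3) hold, and $C$ denotes constants depending only on $\Omega$, $\K$, $A$, $r$, and $h$.

Let $U\in L^2(0,T;H^1(\Omega))$ be a bounded function that solves $\pa_tU=\diver F+S$ weakly with no-flux conditions, where $F$ and $S$ are square integrable. Mollification in time gives the usual chain rule
\begin{equation}\label{2.chain}
  \int_\Omega\Phi(U,x,t)dx\bigg|_{t_1}^{t_2}
  =\int_{t_1}^{t_2}\int_\Omega\big(-F:\na[\Phi_U(U,x,t)]+S\cdot\Phi_U+\Phi_t\big)dxdt.
\end{equation}
Here, $\Phi$ is any finite sum of products of a $C^2$ function of $U$ and a Lipschitz function of $(x,t)\in\overline\Omega\times[t_1,t_2]$.

For $u,c\in\K$, the relative entropy $h(u|c)=h(u)-h(c)-h'(c)\cdot(u-c)$ satisfies
\[
  \frac\lambda2|u-c|^2\le h(u|c)\le C|u-c|^2.
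\]
Let $u$ be a bounded weak solution, let $c\in\K$ be constant, and let $\psi$ be Lipschitz continuous. By \eqref{2.chain},
\begin{align}\label{2.id}
  \int_\Omega&h(u|c)\psi^2dx\bigg|_{t_1}^{t_2}
  +\int_{t_1}^{t_2}\int_\Omega\psi^2\na u:h''(u)A(u)\na u\,dxdt \\
  &=\int_{t_1}^{t_2}\int_\Omega\Big(2\psi\pa_t\psi\,h(u|c)
  +(h'(u)-h'(c))\cdot\big(\psi^2r(u)-2\psi A(u)\na u\na\psi\big)\Big)dxdt. \nonumber
\end{align}
The columns of $\na u$ belong to $Z$. Thus, (A3) and Young's inequality yield, for every $\rho>0$,
\begin{align}\label{2.ineq}
  \int_\Omega&h(u|c)\psi^2dx\bigg|_{t_1}^{t_2}
  +\frac\lambda2\int_{t_1}^{t_2}\int_\Omega\psi^2|\na u|^2dxdt \\
  &\le C\int_{t_1}^{t_2}\int_\Omega\Big(|u-c|^2\big(|\na\psi|^2+|\psi\pa_t\psi|+\rho^{-2}\psi^2\big)
  +\rho^2\psi^2\Big)dxdt. \nonumber
\end{align}

\subsection{Decay of the oscillation}

In the interior, the decay estimate of this subsection is known \cite{BRZ22,GiSt82}. We need it up to a Lipschitz boundary and therefore give a proof.

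For $x_0\in\overline\Omega$ and $0<\rho\le1$, set $G=(\Omega-x_0)/\rho$, $G_a=G\cap B_a(0)$, and $P_a=G_a\times(-a^2,0)$. Equations in $G_a$ are understood weakly, with the no-flux condition on $\pa G\cap B_a$. This means that the test functions belong to $H^1(G)$ and vanish outside a compact subset of $B_a$. We use three standard facts, whose constants do not depend on $x_0$ and $\rho$:
\begin{itemize}
\item[(G1)] $|G_a|\ge a^d/C$ for $0<a\le1$.
\item[(G2)] $\|f\|_{L^{2+4/d}(G)}\le C\|f\|_{H^1(G)}$.
\item[(G3)] There is $\alpha\in(0,1)$ such that every $H^1$ solution to $\Delta f=g$ in $G_{1/4}$ satisfies
\[
  \|f\|_{C^{0,\alpha}(G_{1/8})}\le C\big(\|f\|_{L^2(G_{1/4})}+\|g\|_{L^{d+1}(G_{1/4})}\big).
\]
\end{itemize}
Fact (G3) is the De Giorgi--Nash estimate \cite[Theorem 8.24]{GiTr01}, applied after a bi-Lipschitz flattening of the boundary and an even reflection. We write $T_M(s)=\max\{-M,\min\{s,M\}\}$.

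\begin{lemma}\label{lem.lin}
Let $H_0,B_0:Z\to Z$ be linear maps with $H_0=H_0^T$, $H_0\ge\lambda I$, $B_0\ge\lambda I$, and $|H_0|+|B_0|\le C$. If $f:P_{1/2}\to Z$ is a weak solution to $H_0\pa_tf=B_0\Delta f$, then
\[
  \operatorname{osc}_{P_\sigma}f\le C\sigma^\alpha\|f\|_{L^2(P_{1/2})}\quad\mbox{for }0<\sigma\le1/8.
\]
\end{lemma}

\begin{proof}
After a one-sided mollification in time, we may assume that $f$ is smooth in $t$. We normalize $\|f\|_{L^2(P_{1/2})}\le1$. Let $\eta$ denote suitable cutoff functions. The test function $\eta^2f$ bounds $\na f$ in $L^2(P_a)$ for $a<1/2$. Next, we test $B_0^{-1}H_0\pa_tf=\Delta f$ with $\eta^2H_0\pa_tf$. Since $B_0^{-1}$ is positive definite and $2\na f:H_0\na\pa_tf=\pa_t(\na f:H_0\na f)$, this bounds $\pa_tf$ in $L^2(P_a)$ for $a<1/2$. The derivatives $f_k=\pa_t^kf$ solve the same equation. By iteration and the Sobolev embedding in time,
\[
  \|f_k(t)\|_{L^2(G_{3/8})}\le C(k)\quad\mbox{for }-(3/8)^2<t<0,\ k\ge0.
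\]

Fix such a time $t$. We have $\Delta f_k=B_0^{-1}H_0f_{k+1}$. Suppose that $f_k$ and $f_{k+1}$ are bounded in $L^m(G_b)$ for some $m\ge2$. Testing the equation for a component $\varphi$ of $f_k$ with $\eta^2|T_M\varphi|^{m-2}\varphi$, we see that $\eta|T_M\varphi|^{m/2-1}\varphi$ is bounded in $H^1(G)$, uniformly in $M$. By (G2), $f_k$ is bounded in $L^{m(1+2/d)}(G_a)$ for $a<b$. After finitely many steps, $f_0$, $f_1$, and $f_2$ are bounded in $L^{d+1}(G_{1/4})$. By (G3), $f(t)$ and $\pa_tf(t)$ are bounded in $C^{0,\alpha}(G_{1/8})$, which proves the claim.
\end{proof}

\begin{lemma}\label{lem.decay}
There exists $\eps_1\in(0,1)$ such that the following holds for every bounded weak solution $u$ and a.e.\ $(x_0,t_0)\in\Omega\times(0,T)$. For $\rho^2\le t_0$, let $c_\rho$ be the mean of $u$ over $Q_\rho=\Omega_\rho(x_0)\times(t_0-\rho^2,t_0)$, and set
\[
  E(\rho)=\rho+\bigg(\rho^{-d-2}\int_{Q_\rho}|u-c_\rho|^2dxdt\bigg)^{1/2}.
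\]
If $E(\rho)\le\eps_1$, then $|u(x_0,t_0)-c_\rho|\le CE(\rho)$.
\end{lemma}

\begin{proof}
{\em Step 1: Freezing the coefficients.} Write $E=E(\rho)\le1$ and $c=c_\rho\in\K$, and set $f(x,t)=u(x_0+\rho x,t_0+\rho^2t)-c\in Z$. Inequality \eqref{2.ineq} with a cutoff function gives
\begin{equation}\label{2.cacc}
  \|f\|_{L^2(P_1)}+\|\na f\|_{L^2(P_{3/4})}\le CE.
\end{equation}
Let $\Pi$ be the orthogonal projection onto $Z$, $H_0=\Pi h''(c)|_Z$, and $B_0=\Pi h''(c)A(c)|_Z$. Multiplying \eqref{1.eq} by the constant matrix $\Pi h''(c)$, we find that
\[
  H_0\pa_tf=\diver(B_0\na f+\Gamma)+S,\qquad |\Gamma|\le C|f||\na f|,\quad |S|\le C\rho^2\le CE^2.
\]
Fix $\eta\in C_c^\infty(B_{3/4})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. Let $\hat f$ be the $Z$-valued weak solution to
\[
  H_0\pa_t\hat f=\diver(B_0\na\hat f+\eta\Gamma)+\eta S\quad\mbox{in }G\times(-\tfrac14,0),\qquad
  \hat f(-\tfrac14)=0,
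\]
with no-flux conditions. In the next step, integrals and the $L^2$ norm $\|\cdot\|$ are taken over $G\times(-\frac14,0)$.

{\em Step 2: We claim that}
\begin{equation}\label{2.hatf}
  \|\hat f\|\le CE^{1+1/(d+2)}.
\end{equation}
Let $g$ be $Z$-valued with $\|g\|=1$. Solve $-H_0\pa_t\phi=B_0^T\Delta\phi+g$, $\phi(0)=0$, with Neumann conditions. Expanding in Neumann eigenfunctions and testing with $\phi$ and $-\Delta\phi$, we obtain
\[
  \sup_t\|\phi(t)\|_{H^1(G)}+\|\Delta\phi\|\le C.
\]
By duality and \eqref{2.cacc},
\begin{equation}\label{2.dual}
  \iint\hat f\cdot g=\iint\eta(S\cdot\phi-\Gamma:\na\phi)\le CE^2+CE\,\big\|\eta|f|\na\phi\big\|.
\end{equation}
Let $\varphi$ be a component of $\phi$ and let $M>0$. We integrate by parts and use (G2), \eqref{2.cacc}, and the boundedness of $f$:
\begin{align*}
  \iint_{\{|\varphi|>M\}}|\na\varphi|^2&=-\iint(\varphi-T_M\varphi)\Delta\varphi
  \le C\|\varphi1_{\{|\varphi|>M\}}\|\le CM^{-2/d}, \\
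  \iint_{\{|\varphi|\le M\}}\eta^2|f|^2|\na\varphi|^2
  &=-\iint T_M\varphi\,\big(\eta^2|f|^2\Delta\varphi+\na(\eta^2|f|^2)\cdot\na\varphi\big)\le CME.
\end{align*}
The choice $M=E^{-d/(d+2)}$ gives $\|\eta|f|\na\phi\|^2\le CE^{2/(d+2)}$. Then \eqref{2.dual} implies \eqref{2.hatf}.

{\em Step 3: Iteration.} Lemma \ref{lem.lin} applies to $f-\hat f$, whose norm in $L^2(P_{1/2})$ is at most $CE$. Hence,
\[
  E(\sigma\rho)\le C\big(\sigma^\alpha+\sigma^{-(d+2)/2}E(\rho)^{1/(d+2)}\big)E(\rho)
  \quad\mbox{for }0<\sigma\le1/8.
\]
We choose first $\sigma$ and then $\eps_1$ such that $E(\rho)\le\eps_1$ implies $E(\sigma\rho)\le E(\rho)/2$. By induction and (G1), $|c_{\sigma^{k+1}\rho}-c_{\sigma^k\rho}|\le C2^{-k}E(\rho)$. Lebesgue's differentiation theorem for parabolic cylinders shows that $c_s\to u(x_0,t_0)$ as $s\to0$ for a.e.\ $(x_0,t_0)$. Summing over $k$ finishes the proof.
\end{proof}

We now show that all weak solutions with the same initial datum stay close to one smooth function.

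\begin{lemma}\label{lem.layer}
There exists $\eps_2\in(0,1)$ with the following property. Let $0<\eps\le\eps_2$, $0<R\le1$, $[u^0]_R\le\eps$, and $T_0=\min\{T,\eps^2R^2\}$. Then there is a smooth function $\bar u:\overline\Omega\times(0,T_0]\to\K$ such that every bounded weak solution $u$ with initial datum $u^0$ satisfies
\begin{equation}\label{2.layer}
  |u-\bar u|+\sqrt t\,|\na\bar u|+t|\pa_t\bar u|\le C\eps\quad\mbox{a.e.\ in }\Omega\times(0,T_0).
\end{equation}
\end{lemma}

\begin{proof}
Let $x_0\in\Omega$ and $0<t_0\le T_0$. Set $\rho=\sqrt{t_0}\le\eps R$, $c=(u^0)_{x_0,\rho}$, and $\psi(x)=e^{-|x-x_0|/\rho}$. As long as $2^k\rho\le R$, comparing the means over successive dyadic balls gives
\[
  \int_{\Omega_{2^k\rho}(x_0)}|u^0-c|^2dx\le C(2^k\rho)^d(k+1)^2\eps^2.
\]
For $|x-x_0|\ge R/2$, we use the boundedness of $u^0$. Consequently,
\[
  \int_\Omega|u^0-c|^2\psi^2dx\le C\rho^d\eps^2\sum_{k=0}^\infty2^{kd}(k+1)^2e^{-2^k}
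  +C\rho^d\int_{\{|y|\ge1/(2\eps)\}}e^{-2|y|}dy\le C\rho^d\eps^2.
\]
Since $|\na\psi|\le\psi/\rho$, inequality \eqref{2.ineq} and Gronwall's lemma imply that
\[
  \int_\Omega|u(t)-c|^2\psi^2dx\le C\rho^d(\eps^2+\rho^4)\quad\mbox{for }0\le t\le\rho^2.
\]
In the notation of Lemma \ref{lem.decay}, this gives $E(\rho)+|c_\rho-c|\le C\eps$. If $\eps_2$ is small, we conclude that
\begin{equation}\label{2.close}
  |u(x,t)-(u^0)_{x,\sqrt t}|\le C\eps\quad\mbox{for a.e. }(x,t)\in\Omega\times(0,T_0).
\end{equation}

Take $0\le\eta\in C_c^\infty(B_1)$ with $\eta=1$ on $B_{1/2}$, and define
\[
  \bar u(x,t)=\int_\Omega k(x,y,t)u^0(y)dy,\qquad
  k(x,y,t)=\frac{\eta((x-y)/\sqrt t)}{\int_\Omega\eta((x-y')/\sqrt t)dy'}.
\]
Then $\bar u\in\K$ by convexity. The kernel has integral one, is supported in $|x-y|<\sqrt t$, and satisfies $k+\sqrt t|\na_xk|+t|\pa_tk|\le Ct^{-d/2}$ by (G1). At a given point $(x,t)$, we may subtract the constant $(u^0)_{x,\sqrt t}$ from $u^0$. This shows that
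\[
  |\bar u-(u^0)_{x,\sqrt t}|+\sqrt t\,|\na\bar u|+t|\pa_t\bar u|\le C[u^0]_R.
\]
Together with \eqref{2.close}, this proves \eqref{2.layer}.
\end{proof}

\subsection{Uniqueness proof}

\begin{proof}[Proof of Theorem \ref{thm.loc}]
Let $u$ and $v$ be bounded weak solutions with initial datum $u^0$, where $[u^0]_R\le\eps\le\eps_2$. Let $T_0$ and $\bar u$ be as in Lemma \ref{lem.layer}. The constants below do not depend on $\eps$.

Approximating $h''$ uniformly on $\K$, we fix a smooth symmetric matrix function $\widehat H$ such that $\widehat H\ge\frac34\lambda I$ and $\widehat HA\ge\frac34\lambda I$ on $Z$ at every point of $\K$. Set $H=\widehat H(\bar u)$. Estimate \eqref{2.layer} holds for both $u$ and $v$. Therefore, for small $\eps$,
\[
  HA(u)\ge\frac\lambda2I,\quad HA(v)\ge\frac\lambda2I\quad\mbox{on }Z,\qquad
  \sqrt t\,|\na H|+t|\pa_tH|\le C\eps.
\]
We introduce
\[
  w=u-v,\quad g=v-\bar u,\quad a=|\na w|,\quad b=|w||\na v|,\quad m=\frac{|w|}{\sqrt t}.
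\]
Then $w,g\in Z$, $|g|\le C\eps$, and $|w|\le\eps m$ for $t\le T_0$. The difference solves
\[
  \pa_tw=\diver J+r(u)-r(v),\qquad J=A(u)\na w+(A(u)-A(v))\na v,
\]
and $|J|\le C(a+b)$. Let $\|\cdot\|$ be the norm of $L^2(\Omega\times(0,T_0))$, and set $X=\|a\|^2+\|b\|^2+\|m\|^2$. The norms $\|a\|$ and $\|b\|$ are finite.

{\em Step 1: Estimate of $m$.} Since $w(t)=\int_0^t\pa_tw\,ds$ in $H^1(\Omega)'$, Hardy's inequality gives
\begin{align*}
  \|m\|^2=\int_0^{T_0}\Big\langle\frac{w(t)}{t},w(t)\Big\rangle dt
  &\le2\|\pa_tw\|_{L^2(0,T_0;H^1(\Omega)')}\|w\|_{L^2(0,T_0;H^1(\Omega))} \\
  &\le C\big(\|a\|^2+\|b\|^2+\|w\|^2\big).
\end{align*}
In particular, $X$ is finite, and
\begin{equation}\label{2.m}
  \|m\|^2\le C\big(\|a\|^2+\|b\|^2\big)+C\eps X.
\end{equation}

{\em Step 2: Estimate of $a$.} We apply \eqref{2.chain} on $(t_1,T_0)$ with $t_1>0$ and $\Phi=\frac12w^THw$. The integrand on the right-hand side is
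\[
  -J:\na(Hw)+(r(u)-r(v))\cdot Hw+\frac12w^T\pa_tHw
  \le-\frac\lambda2a^2+Cab+C\eps(a+b+m)m.
\]
We have $\Phi\ge0$, and $\int_\Omega\Phi\,dx$ tends to zero as $t_1\to0$. Hence,
\begin{equation}\label{2.a}
  \|a\|^2\le C\|b\|^2+C\eps X.
\end{equation}

{\em Step 3: Estimate of $b$.} We apply \eqref{2.chain} to $U=(w,v)$ and $\Phi=\frac12|w|^2g^THg$. The integrand equals $I_1+I_2+I_3$, where
\begin{align*}
  I_1&=-A(v)\na v:\na(|w|^2Hg),\qquad I_2=-J:\na(w\,g^THg), \\
  I_3&=(r(u)-r(v))\cdot w\,g^THg+|w|^2(r(v)-\pa_t\bar u)\cdot Hg+\frac12|w|^2g^T\pa_tHg.
\end{align*}
The bounds for $g$, $\na\bar u$, and $\na H$ show that
\[
  \big|\na(|w|^2Hg)-|w|^2H\na v\big|\le C\eps|w|(a+m),\qquad
  |\na(w\,g^THg)|\le C\eps(a+b+m).
\]
It follows that
\[
  I_1\le-\frac\lambda2b^2+C\eps b(a+m),\qquad I_2\le C\eps(a+b)(a+b+m),\qquad I_3\le C\eps m^2.
\]
The boundary terms in time are treated as in Step 2, and we arrive at $\|b\|^2\le C\eps X$.

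Inserting this bound into \eqref{2.a} and \eqref{2.m} gives $X\le C\eps X$. We fix $\eps=\eps_0$ so small that $C\eps_0<1$. Then $X=0$, and $u=v$ on $[0,T_0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.wsu}]
Since $u,v\in C^0([0,T];L^2(\Omega))$, there is a largest $t_0\in[0,T]$ such that $u=v$ on $[0,t_0]$. If $t_0<T$, then $[v(t_0)]_R\le\eps_0$ for some $R\in(0,1]$. Theorem \ref{thm.loc} with initial time $t_0$ contradicts the maximality of $t_0$.
\end{proof}


\section{Proof of Theorem \ref{thm.non}}\label{sec.non}

We translate $(x_*,t_*)$ to the origin, so that the time interval becomes $[-t_*,t_*]$. We first construct a singular profile, then two auxiliary functions based on the heat equation, and finally the diffusion matrix. A complex-valued function counts as two real components.

\subsection{Construction of the singular profile}

On $\R^{d+1}_*=\R^{d+1}\setminus\{(0,0)\}$, we define
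\[
  \varrho=(|x|^4+t^2)^{1/4},\quad \xi=\frac x\varrho,\quad \tau=\frac{t}{\varrho^2},\quad
  \zeta=e^{\ii\log\varrho},\quad \Xi=(\varrho,\xi,\tau,\zeta).
\]
Let $\mathcal S$ be the algebra of all functions $\Phi\circ\Xi$ with $\Phi$ smooth on $\R\times\R^d\times\R\times\mathbb C$. Its elements are bounded on $\{\varrho\le1\}$. It contains $C^\infty(\R^{d+1})$, because $x=\varrho\xi$ and $t=\varrho^2\tau$. It also contains every smooth function $g$ on $\R^{d+1}_*$ that is {\em scale invariant}, i.e., invariant under $(x,t)\mapsto(\ell x,\ell^2t)$ for $\ell>0$, because then $g(x,t)=g(\xi,\tau)$. Finally, since
\begin{equation}\label{3.drho}
  \na\varrho=|\xi|^2\xi,\qquad \varrho\,\pa_t\varrho=\tau/2,
\end{equation}
the operators $\varrho\na$ and $\varrho^2\pa_t$ map $\mathcal S$ into itself.

For any $Y$ with values in $\R^{m\times d}$, the row-wise divergence $U=\diver Y$ and the flux $F=\pa_tY$ satisfy $\pa_tU=\diver F$. We set
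\[
  M[Y]=(\na U)^TF=(\na\diver Y)^T\pa_tY\in\R^{d\times d}.
\]
This matrix is the sum of the contributions of the rows of $Y$. If $Y/\varrho\in\mathcal S$, then $U$, $\varrho\na U$, and $\varrho F$ belong to $\mathcal S$.

Let $s=|x|^2$. For a complex function $f=f(s,t)$, we have $\diver(fx)=d\,f+2sf_s$. Hence, the real and imaginary parts of the row $fx^T$ contribute
\begin{equation}\label{3.mu}
  M[fx^T]=2\mu[f]\,x\otimes x,\qquad \mu[f]=\re\big(\overline{f_t}\,\mathcal Lf\big),\quad
  \mathcal Lf=(d+2)f_s+2sf_{ss}.
\end{equation}
The main step is to make this radial contribution positive everywhere.

\begin{lemma}\label{lem.radial}
There exist $f_1,f_2,f_3\in\mathcal S$, depending only on $(s,t)$ and with $f_2$ real, and $c>0$ such that $\mu[f_1]+\mu[f_2]+\mu[f_3]\ge c\varrho^{-4}$ on $\R^{d+1}_*$.
\end{lemma}

\begin{proof}
{\em Step 1: A spiral.} Let $\chi_0(s,t)$ be a smooth scale invariant function that equals one for $t\ge-s/4$ and zero for $t\le-s/2$. Set $f_1=\chi_0\,(s+t)^{\ii}$. For $t\ge-s/4$, we have $s/(s+t)\le4/3$, and therefore
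\begin{equation}\label{3.f1}
  \mu[f_1]=\frac{1}{(s+t)^2}\bigg(d+2-\frac{2s}{s+t}\bigg)>0.
\end{equation}
It remains to correct the sign in the region $t<0$, $y:=s/|t|<4$. For $t<0$ and a function of the form $f=|t|^{\ii\gamma}a(y)$, we compute $f_t=|t|^{\ii\gamma-1}(ya'-\ii\gamma a)$ and
\begin{equation}\label{3.ss}
  t^2\mu[f]=y\re(\overline{a'}\mathcal La)-\gamma\im(\overline a\,\mathcal La),\qquad
  \mathcal La=(d+2)a'+2ya''.
\end{equation}
The function $f_1$ has this form with $\gamma=1$. The functions $f_2$ and $f_3$ will have this form with $a\in C_c^\infty([0,\infty))$, and they are extended by zero to $t\ge0$.

{\em Step 2: A shrinking bump.} Let $f_2=b(y)$ with a real function $b\in C_c^\infty((0,4))$, $b\not\equiv0$. By \eqref{3.ss} and an integration by parts,
\[
  \int_0^\infty t^2\mu[f_2]y^{d/2}dy=\frac d2\int_0^\infty(b')^2y^{d/2+1}dy>0.
\]
The smooth function $\omega(y)=t^2(\mu[f_1]+\mu[f_2])$ is positive for $y\ge4$ by \eqref{3.f1}. After multiplying $b$ by a large constant, we have $\int_0^5\omega y^{d/2}dy>0$. Consequently, there exists a smooth function $\widetilde\omega>0$ on $[0,\infty)$ such that
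\[
  \widetilde\omega=\omega\quad\mbox{on }[5,\infty),\qquad\int_0^5(\widetilde\omega-\omega)y^{d/2}dy=0.
\]
Indeed, take $\widetilde\omega=\eta\omega+c_0(1-\eta)$, where $\eta$ increases from zero to one in a short interval to the left of $5$. The integral condition then determines a positive constant $c_0$.

{\em Step 3: A fast wave.} The function
\[
  k(y)=\frac12y^{-d/2-1}\int_0^y(\widetilde\omega-\omega)(z)z^{d/2}dz
  =\frac12\int_0^1(\widetilde\omega-\omega)(yz)z^{d/2}dz
\]
is smooth on $[0,\infty)$, vanishes for $y\ge5$, and solves $(d+2)k+2yk'=\widetilde\omega-\omega$. Choose a real function $\chi_1\in C_c^\infty([0,\infty))$ with $\chi_1=1$ on $[0,5]$, and set
\[
  a(y)=\chi_1(y)\exp\bigg(-\ii\int_0^yk(z)dz\bigg),\qquad f_3=\gamma^{-1/2}|t|^{\ii\gamma}a(y),
  \quad\gamma\in\mathbb N.
\]
Then $\im(\overline aa')=-k$ and $\im(\overline aa'')=-k'$. We infer from \eqref{3.ss} that, for $t<0$,
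\[
  t^2\big(\mu[f_1]+\mu[f_2]+\mu[f_3]\big)=\widetilde\omega+\gamma^{-1}y\re(\overline{a'}\mathcal La).
\]
Since $a$ has compact support and does not depend on $\gamma$, this is positive for large $\gamma$.

Together with \eqref{3.f1}, this shows that $\varrho^4\sum_j\mu[f_j]$ is positive on $\R^{d+1}_*$. Being continuous and scale invariant, it has a positive minimum. Finally, $\zeta^{-2}f_1$, $f_2$, and $\zeta^{-2\gamma}f_3$ are smooth and scale invariant, so $f_j\in\mathcal S$.
\end{proof}

\begin{lemma}\label{lem.profile}
There exists $Y:\R^{d+1}_*\to\R^{(2d+10)\times d}$ with $Y/\varrho\in\mathcal S$ such that, on $\{\varrho\le1\}$,
\begin{itemize}
\item[\rm (i)] $M[Y]\ge\frac1{16}\varrho^{-2}I$;
\item[\rm (ii)] $\Xi=\Psi(\diver Y)$ for a smooth map $\Psi$ on $\R^{2d+10}$;
\item[\rm (iii)] $M[\chi Y]$ is symmetric for every smooth radial function $\chi(x)$.
\end{itemize}
\end{lemma}

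\begin{proof}
The function $\varphi=(s+t)/\varrho$ satisfies
\[
  \varphi_s=\frac{s^2-st+2t^2}{2\varrho^5}\ge\frac1{4\varrho},\qquad
  \varphi_t=\frac{2s^2-st+t^2}{2\varrho^5}\ge\frac1{4\varrho},\qquad
  |\varphi_t\varphi_{ss}|\le\frac{C}{\varrho^4}.
\]
Thus, the $d$ rows of the matrix $\varphi I$ contribute
\[
  M[\varphi I]=\varphi_t(2\varphi_sI+4\varphi_{ss}\,x\otimes x)
  \ge\frac18\varrho^{-2}I-C\varrho^{-4}x\otimes x.
\]
We add the five real rows given by $\Lambda f_jx^T$, $j=1,2,3$. For large $\Lambda$, they compensate the negative term, by \eqref{3.mu} and Lemma \ref{lem.radial}. Then we add the $d+5$ real rows given by $\eps fx^T$ with $f\in\{\varrho,\xi_1,\ldots,\xi_d,\zeta,\tau\zeta\}$. Their contribution is bounded by $C\eps^2\varrho^{-2}$ on $\{\varrho\le1\}$. This defines $Y$, and (i) holds for small $\eps>0$.

By \eqref{3.drho}, the divergence of the last rows is $\eps$ times
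\begin{equation}\label{3.code}
  \Big((d+|\xi|^4)\varrho,\ (d+1-|\xi|^4)\xi,\ (d+\ii|\xi|^4)\zeta,\ \big(d+(\ii-2)|\xi|^4\big)\tau\zeta\Big).
\end{equation}
We regard \eqref{3.code} as a map of independent variables $(\varrho,\xi,\tau,\zeta)\in\R\times\{|\xi|^4<2\}\times\R\times\mathbb S^1$. None of the four prefactors vanishes on this manifold. The squared modulus of the third entry is $d^2+|\xi|^8$, and $\xi\mapsto((d+1-|\xi|^4)\xi,|\xi|^8)$ is an injective immersion. Once $\xi$ is known, $\varrho$, $\zeta$, and $\tau$ are recovered by division. Hence, \eqref{3.code} is an injective immersion, and it has a smooth left inverse on every compact set. This proves (ii).

The matrix $\chi Y$ consists of blocks of the form $gI$, $gx^T$, and $g\,x\otimes x$ with real functions $g$ that are radial in $x$. Each block contributes a linear combination of $I$ and $x\otimes x$, which proves (iii).
\end{proof}

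\subsection{Two auxiliary functions}

The first function provides space-time coordinates. It allows us to cut off the profile without introducing a source term.

\begin{lemma}\label{lem.coord}
There exists $\delta\in(0,\frac14)$ with $\overline B_{3\delta}\subset\Omega$ such that, for every sufficiently small $t_*>0$, there is a solution $\theta\in C^\infty(\overline\Omega\times[-t_*,t_*];\R^{d+1})$ to the Neumann heat equation with the following properties:
\begin{itemize}
\item[\rm (i)] $\theta(-t_*)\in C_c^\infty(\Omega)$, and $\na\theta$ has rank $d$ on $\overline B_{3\delta}\times[-t_*,t_*]$.
\item[\rm (ii)] Every $g\in C^\infty(\overline\Omega\times[-t_*,t_*])$ that vanishes for $|x|\ge2\delta$ has the form $g=\Phi\circ\theta$ with $\Phi\in C^\infty(\R^{d+1})$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\phi=(\phi_0,\ldots,\phi_d)\in C_c^\infty(\Omega)$ such that $\phi=(1-|x|^2,x)$ near $0$ and $\phi_0(x)<1$ for $x\neq0$. Let $\vartheta\in C^\infty(\overline\Omega\times[0,\infty))$ be its Neumann heat flow. At $(0,0)$, we have $\na\vartheta_0=0$, $\pa_t\vartheta_0=-2d$, and $\na\vartheta_j=e_j$ for $j\ge1$. Hence, $\vartheta$ is an embedding of $\overline B_{\delta_0}\times[0,\delta_0]$ for some $\delta_0>0$. If $\delta$ and $t_*$ are small, the minimum of $\vartheta_0$ on $\overline B_{2\delta}\times[0,2t_*]$ exceeds its maximum on $(\overline\Omega\setminus B_{\delta_0})\times[0,2t_*]$.

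Set $\theta(x,t)=\vartheta(x,t+t_*)$. Then $\theta$ embeds $\overline B_{3\delta}\times[-t_*,t_*]$, which gives (i). Moreover, the compact sets
\[
  \theta(\overline B_{2\delta}\times[-t_*,t_*])\quad\mbox{and}\quad
  \theta((\overline\Omega\setminus B_{3\delta})\times[-t_*,t_*])
\]
are disjoint. For (ii), we extend $g\circ\theta^{-1}$ smoothly from $\theta(\overline B_{3\delta}\times[-t_*,t_*])$ to $\R^{d+1}$ and multiply it by a cutoff function that equals one on the first set and zero on the second.
\end{proof}

We fix a radial function $\chi\in C_c^\infty(B_{2\delta})$ with $\chi=1$ on $B_\delta$, assume that $3\sqrt{t_*}\le\delta$, and set
\[
  Q_*=(\overline\Omega\times[-t_*,t_*])\setminus\{(0,0)\}.
\]
The second function is the mode along which the solutions separate.

\begin{lemma}\label{lem.mode}
For every sufficiently small $t_*>0$, there exist $w\in C^\infty(Q_*;\R^2)$ and $G\in C^\infty(Q_*;\R^{2\times d})$, vanishing for $t\le0$, such that
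\[
  \pa_tw=\diver(\na w+G)\quad\mbox{in }Q_*,\qquad\na w\cdot\nu=0\quad\mbox{on }\pa\Omega.
\]
For $t>0$, we have $G=0$ if $|x|\ge2\sqrt t$, and $|w|\ge c>0$ if $|x|\le3\sqrt t$. Near the origin, $w$ and $\varrho G$ agree with elements of $\mathcal S$. If $\Omega$ is a ball with center $0$, then $(\na w)^TG$ is symmetric.
\end{lemma}

\begin{proof}
Choose a smooth radial function $W=(W_1,W_2):\R^d\to\R^2$ with
\begin{align*}
  & W_1(y)=\int_{|y|}^\infty z^{1-d}e^{-z^2/4}dz\quad\mbox{for }|y|\ge1, \\
  & W_2\in C_c^\infty(B_2),\quad W_2=1\mbox{ on }B_1,\qquad\int_{\R^d}Wdy=0.
\end{align*}
The last condition is achieved by adjusting $W_1$ in $B_1$ and $W_2$ in $B_2\setminus B_1$. The function $W$ has no zeros. The radial function $g=-\Delta W-\frac12(y\cdot\na)W$ is supported in $B_2$, and $\int g\,dy=\frac d2\int Wdy=0$. Therefore, $g=\diver(k\otimes y)$, where $k(y)=\int_0^1g(zy)z^{d-1}dz$ is smooth, radial, and zero for $|y|\ge2$.

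For $t>0$ and $y=x/\sqrt t$, we set $w_0=W(y)$ and $G=t^{-1/2}k(y)\otimes y$, and we extend both functions by zero to $t\le0$. Then $w_0$ and $\varrho G$ are smooth and scale invariant on $\R^{d+1}_*$, and $\pa_tw_0-\Delta w_0=\diver G$. Let $e$ solve
\[
  \pa_te-\Delta e=2\na w_0\na\chi+w_0\Delta\chi\quad\mbox{in }\Omega,\qquad e=0\quad\mbox{for }t\le0,
\]
with Neumann conditions. The right-hand side is smooth on $\overline\Omega\times\R$ and vanishes for $t\le0$, so $e$ is smooth on $\overline\Omega\times\R$. The function $w=\chi w_0+e$ solves the required equation. For $|x|\le3\sqrt t$, we have $|w|\ge\min_{|y|\le3}|W(y)|-Ct_*$, which is positive for small $t_*$. If $\Omega$ is a ball with center $0$, then $w$ is radial and $(\na w)^TG$ is a multiple of $x\otimes x$.
\end{proof}

\subsection{Construction of the diffusion matrix}

Let $\mathcal O$ be the open set of all pairs $(P,F)$ of $m\times d$ matrices such that $P^TF$ is positive definite. On $\mathcal O$, we define the smooth map
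\[
  \mathcal A(P,F)=I-P(P^TP)^{-1}P^T+F(F^TP)^{-1}F^T\in\R^{m\times m}.
\]
This is the block BFGS update of the identity matrix, known from numerical optimization. It satisfies
\[
  \mathcal A(P,F)P=F,\qquad\mathcal A(P,P)=I,\qquad\mathcal A(\ell P,\ell F)=\mathcal A(P,F)\quad\mbox{for }\ell>0,
\]
and it is symmetric if $P^TF$ is symmetric. It is also positive definite. Indeed, if $z^\perp$ is the component of $z$ orthogonal to the range of $P$, then
\[
  z^T\mathcal A(P,F)z=|z^\perp|^2+(F^Tz)^T(F^TP)^{-1}(F^Tz)\ge0.
\]
Equality forces $z=Pa$ and $F^TPa=0$ for some $a\in\R^d$, so $z=0$.

\begin{proof}[Proof of Theorem \ref{thm.non}]
{\em Step 1: The solutions.} Fix $t_*$ such that Lemmas \ref{lem.coord} and \ref{lem.mode} apply. On $Q_*$, we define
\[
  V=(L\theta,\diver(\chi Y)),\qquad F=(L\na\theta,\chi\pa_tY).
\]
Then $\pa_tV=\diver F$, and $F=\na V$ for $|x|\ge2\delta$. We have
\[
  (\na V)^TF=L^2(\na\theta)^T\na\theta+M[\chi Y].
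\]
For $|x|<\delta$, this matrix is at least $\frac1{16}\varrho^{-2}I$. For $\delta\le|x|\le3\delta$, the matrix $M[\chi Y]$ is bounded and $(\na\theta)^T\na\theta$ is uniformly positive definite. Thus, for large $L$, we have $(\na V)^TF\ge\frac1{16}\varrho^{-2}I$ whenever $|x|\le3\delta$. Now set
\[
  U^\sigma=(V,\sigma w),\qquad F^\sigma=(F,\sigma(\na w+G)).
\]
The number of components is $(d+1)+(2d+10)+2=N$, and $\pa_tU^\sigma=\diver F^\sigma$ in $Q_*$. Since $|\na w|+|G|\le C/\varrho$, there is $\sigma_0>0$ such that, for $0\le\sigma\le\sigma_0$,
\begin{equation}\label{3.bounds}
\begin{aligned}
  & |U^\sigma|+\varrho|\na U^\sigma|+\varrho|F^\sigma|\le C&&\mbox{in }Q_*, \\
  & (\varrho\na U^\sigma)^T(\varrho F^\sigma)\ge\tfrac1{32}I&&\mbox{for }|x|\le3\delta.
\end{aligned}
\end{equation}
In particular, for $|x|\le3\delta$, the pairs $(\varrho\na V,\varrho F)$ and $(\varrho\na U^\sigma,\varrho F^\sigma)$ stay in compact subsets of the respective sets $\mathcal O$.

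{\em Step 2: The matrix along the solutions.} Define $A_0=\operatorname{diag}(\mathcal A(\varrho\na V,\varrho F),I_2)$ for $|x|\le3\delta$ and $A_0=I$ for $|x|\ge2\delta$. The two definitions agree on the overlap, and $A_0\na U^\sigma=F^\sigma$ wherever $G=0$. Choose $\beta_0\in C_c^\infty(B_3)$ with $0\le\beta_0\le1$ and $\beta_0=1$ on $B_2$. Let $\beta=\beta_0(x/\sqrt t)$ for $t>0$ and $\beta=0$ for $t\le0$, and set
\[
  A^\sigma=(1-\beta)A_0+\beta\,\mathcal A(\varrho\na U^\sigma,\varrho F^\sigma).
\]
Since $G=0$ wherever $\beta\neq1$, we have
\begin{equation}\label{3.flux}
  A^\sigma\na U^\sigma=F^\sigma\quad\mbox{in }Q_*.
\end{equation}
By Step 1, $A^\sigma$ is bounded and positive definite, uniformly in $(x,t)$ and $\sigma$. It is symmetric if $\Omega$ is a ball with center $0$.

{\em Step 3: The matrix is a smooth function of the solution.} Call $g\in C^\infty(Q_*)$ {\em admissible} if it is constant for $|x|\ge2\delta$ and agrees near the origin with some $\Phi_0\circ\Xi\in\mathcal S$. We claim that every admissible function has the form $\Phi\circ V$ with $\Phi\in C^\infty(\R^{N-2})$.

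To see this, we may assume that the constant is zero. Let $\eta\in C_c^\infty(B_\delta\times(-t_*,t_*))$ equal one near the origin and have such a small support that
\[
  g=\eta\,\Phi_0(\Xi)+(1-\eta)g.
\]
By Lemma \ref{lem.coord}, $\eta$ and $(1-\eta)g$ are smooth functions of $\theta$. By Lemma \ref{lem.profile}, $\Xi=\Psi(\diver(\chi Y))$ on the support of $\eta$. This proves the claim.

The functions $\beta$, $A_0$, $\chi\varrho\na V$, $\chi\varrho F$, $\chi\varrho\na w$, $\varrho G$, and $\chi w$ are admissible. On the support of $\beta$, we have $\chi=1$ and $|w|\ge c$. Hence,
\[
  \sigma=\frac{(\sigma w)\cdot w}{|w|^2}
\]
is given on this set by one smooth function of $U^\sigma=(V,\sigma w)$, the same for all $\sigma$. This is then also true for the pair $(\varrho\na U^\sigma,\varrho F^\sigma)$. As this pair stays in a compact subset of $\mathcal O$, we may replace $\mathcal A$ by a globally defined smooth map. We conclude that there exists $\widetilde A\in C^\infty(\R^N;\R^{N\times N})$ with
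\[
  A^\sigma=\widetilde A(U^\sigma)\quad\mbox{in }Q_*\mbox{ for all }\sigma\in[0,\sigma_0].
\]
In the case of the ball, we replace $\widetilde A$ by its symmetric part.

Let $\Sigma$ be the closure of the set of all values of the functions $U^\sigma$. It is compact. The matrix $\widetilde A$ is uniformly positive definite on $\Sigma$ and hence on a bounded neighborhood of $\Sigma$. We interpolate between $\widetilde A$ and $I$ by a cutoff function that is supported in this neighborhood and equals one on $\Sigma$. After this modification, $\widetilde A$ is uniformly positive definite on $\R^N$ and equals $I$ outside a ball.

{\em Step 4: Conclusion.} By \eqref{3.flux}, $U^\sigma$ is a classical solution to $\pa_tU=\diver(\widetilde A(U)\na U)$ with no-flux conditions for $t\neq0$. The function $1/\varrho$ is square integrable on $Q_*$ for every $d\ge1$, so $\na U^\sigma$ and $F^\sigma$ are square integrable by \eqref{3.bounds}. Furthermore, $U^\sigma\in C^0([-t_*,t_*];L^2(\Omega))$ by dominated convergence. Hence, the equation holds weakly across $t=0$, and $\pa_tU^\sigma\in L^2(-t_*,t_*;H^1(\Omega)')$.

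Finally, with $\mathbf 1=(1,\ldots,1)$ and a small $\kappa>0$, we set
\[
  u^\sigma(x,t)=\mathbf 1+\kappa U^\sigma(x,t-t_*),\qquad A(u)=\widetilde A\big((u-\mathbf 1)/\kappa\big).
\]
The upper and lower bounds of $A$ do not depend on $\kappa$. Where $A(u)\neq I$, we have $|u-\mathbf 1|\le C\kappa$ and $|h_B''(u)-I|\le C\kappa$. At all other points of $(0,2)^N$, we have $h_B''A=h_B''\ge\frac12I$. This proves (i) for small $\kappa$. Statement (ii) follows from \eqref{3.bounds}. Statement (iii) holds since $V(-t_*)\in C_c^\infty(\Omega)$, $w(t)=0$ for $t\le0$, and $w(t)\not\equiv0$ for $t>0$.
\end{proof}


\section{Proof of Theorem \ref{thm.sharp}}\label{sec.sharp}

\subsection{The uniqueness range}

Let $2/q+d/p\le1$ and $p>1$, and fix $t_0\in[0,T)$. We have to show that $v(t_0)\in\VMO(\Omega)$. Since $v$ is bounded, the mean oscillation may be measured in any $L^m$ norm with $1\le m<\infty$.

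{\em Case 1: $q=\infty$.} Since $p>1$ and $v\in C^0([0,T];L^2(\Omega))$, weak compactness shows that $v(t_0)\in W^{1,p}(\Omega)$. This space is contained in $\VMO(\Omega)$, because $p\ge d$.

{\em Case 2: $q<\infty$ and $p\ge2$.} Then $p>d$, $q\ge2$, and
\[
  \omega(\rho):=\|\na v\|_{L^q(t_0,t_0+\rho^2;L^p(\Omega))}\to0\quad\mbox{as }\rho\to0.
\]
Let $x_0\in\overline\Omega$ and let $\rho$ be small. H\"older's inequality gives
\[
  \int_{t_0}^{t_0+\rho^2}\int_{\Omega_{2\rho}(x_0)}|\na v|^2dxdt\le C\rho^d\omega(\rho)^2.
\]
Choose $t_1\in(t_0,t_0+\rho^2)$ with $\|\na v(t_1)\|_{L^p(\Omega)}\le\rho^{-2/q}\omega(\rho)$, and let $c=v(t_1)_{x_0,2\rho}$. By Morrey's inequality, $|v(t_1)-c|\le C\omega(\rho)$ in $\Omega_{2\rho}(x_0)$. We use the entropy identity \eqref{2.id} on $(t_0,t_1)$ with a cutoff function $\psi(x)$ between $B_\rho(x_0)$ and $B_{2\rho}(x_0)$, and we solve it for the term at $t_0$:
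\begin{align*}
  \int_{\Omega_\rho(x_0)}|v(t_0)-c|^2dx
  &\le C\rho^d\omega(\rho)^2+C\int_{t_0}^{t_1}\int_{\Omega_{2\rho}(x_0)}
  \big(|\na v|^2+\rho^{-1}|\na v|+1\big)dxdt \\
  &\le C\rho^d\big(\omega(\rho)^2+\omega(\rho)+\rho^2\big).
\end{align*}
The bound is uniform in $x_0$, so $[v(t_0)]_0=0$.

{\em Case 3: $q<\infty$ and $1<p<2$.} Then $d=1$, say $\Omega=(0,\ell)$. The primitive $P(x,t)=\int_0^xv(y,t)dy$ satisfies $\pa_tP=A(v)\pa_xv+\int_0^xr(v)dy$. The trace theorem \cite[Theorem III.4.10.2]{Ama95} gives
\[
  P\in L^q(0,T;W^{2,p}(\Omega))\cap W^{1,q}(0,T;L^p(\Omega))
  \subset C^0([0,T];B^{2-2/q}_{p,q}(\Omega)).
\]
Since $1-2/q\ge1/p$, the function $v(t_0)$ has an extension $f\in B^{1/p}_{p,q}(\R)$. As $q<\infty$, we have $\|f(\cdot+y)-f\|_{L^p(\R)}=o(|y|^{1/p})$ as $y\to0$. Thus, uniformly over intervals $J$ of length $\rho$,
\[
  \rho^{-2}\int_J\int_J|f(x)-f(x')|^pdxdx'
  \le\frac2\rho\sup_{|y|\le\rho}\|f(\cdot+y)-f\|_{L^p(\R)}^p\to0\quad\mbox{as }\rho\to0.
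\]

In all cases, $v$ is a strong solution, and Theorem \ref{thm.wsu} completes the proof of (i).

\subsection{The nonuniqueness range}

Let $2/q+d/p>1$ and $a=(d/p)/(2/q+d/p)\in[0,1]$. By \eqref{1.grad}, the solutions of Theorem \ref{thm.non} satisfy
\[
  |\na u^\sigma(x,t)|\le C|x-x_*|^{-a}|t-t_*|^{-(1-a)/2}.
\]
The first factor belongs to $L^p(\Omega)$ and the second one to $L^q(0,T)$. This proves (ii) for these exponents.

The only remaining case is $d=p=1$, $q=\infty$. We may assume that $\Omega=(-1,1)$. Let $w$ and $G$ be as in Lemma \ref{lem.mode}, and let $g$ be the Neumann heat flow of $\operatorname{sign}x$. Then $g$ is increasing in $x$. By reflection, $g=\operatorname{erf}(x/(2\sqrt t))+e_0$ for $t>0$, where $e_0$ is smooth on $\overline\Omega\times\R$ and vanishes for $t\le0$.

Let $T>0$ be small and $y=x/\sqrt t$. Since $e_0$ and the correction $e$ from the proof of Lemma \ref{lem.mode} vanish to infinite order at $t=0$, the functions $g$, $w$, and $\sqrt t\,G$ are smooth in $(y,t)\in[-3,3]\times[0,T]$. On this set, $w\neq0$ and $\pa_yg=\sqrt t\,\pa_xg>0$, so $(g,t)$ are smooth coordinates. As $G=0$ for $|y|\ge2$ and $g$ is increasing, there exists a smooth map $B:\R\times[0,T]\to\R^{2\times2}$ such that
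\[
  B(g,t)=\frac{Gw^T}{|w|^2\pa_xg}\quad\mbox{for }|y|\le3,\qquad B(g,t)=0\quad\mbox{for }|y|\ge2.
\]
In particular, $B(g,t)w\,\pa_xg=G$ in $\Omega\times(0,T)$. Hence, for every $\sigma$, the function $(u_1,u_2,\hat u)=(g,t,\sigma w)$ solves
\[
  \pa_tu_1=\pa_x^2u_1,\qquad\pa_tu_2=\pa_x^2u_2+1,\qquad
  \pa_t\hat u=\pa_x\big(\pa_x\hat u+B(u_1,u_2)\hat u\,\pa_xu_1\big)
\]
with no-flux conditions and initial datum $(\operatorname{sign}x,0,0)$. Let $\K=[-1,1]\times[0,T]\times\{|\hat u|\le\kappa\}$ with $\kappa\sup|B|\le1$. On $\K$, the diffusion matrix is at least $\frac12I$, so (A1)--(A3) hold with $h(u)=|u|^2/2$. For small $\sigma$, the solutions take values in $\K$. Their gradients are bounded by $C(1+t^{-1/2}e^{-x^2/(4t)})$ and thus belong to $L^2(\Omega\times(0,T))\cap L^\infty(0,T;L^1(\Omega))$. This finishes the proof of Theorem \ref{thm.sharp}. \qed


\section{Examples}\label{sec.ex}

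By Lemma \ref{lem.glued}, our uniqueness results apply to all systems satisfying the hypotheses of \cite[Theorems 1 and 2]{GHJ26}. We check three models from \cite[Sec.~4]{GHJ26}. In each of them, $N=n$, $h_0$ is the Boltzmann entropy, and the components are allowed to vanish.

\subsection{Shigesada--Kawasaki--Teramoto model}

Let $\K=[0,L]^n$ and
\[
  A_{ij}(u)=\delta_{ij}\bigg(a_{i0}+\sum_{k=1}^na_{ik}u_k\bigg)+a_{ij}u_i,
\]
where $a_{i0}>0$, $a_{ij}\ge0$, and $(a_{ij})$ is positive semidefinite. Then $z^Th_0''(u)A(u)z\ge L^{-1}\sum_ia_{i0}z_i^2$, and Lemma \ref{lem.glued} applies. By Theorem \ref{thm.wsu}, a bounded weak solution that is continuous on $\overline\Omega$ at each time is unique among all bounded weak solutions.

\subsection{Solar-cell thin-film model}

Let $\K=\{u\in[0,1]^n:\sum_iu_i=1\}$. The diffusion matrix of this model \cite{BaEh18} is
\[
  D_{ij}(u)=\delta_{ij}\sum_{k=1}^na_{ik}u_k-a_{ij}u_i,\qquad a_{ij}=a_{ji}\ge a_*>0.
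\]
We have $\sum_ka_{ik}u_k\ge a_*$ and, as computed in \cite[Sec.~4.7]{GHJ26},
\[
  z^Th_0''(u)D(u)z=\frac12\sum_{i,j=1}^na_{ij}u_iu_j\bigg(\frac{z_i}{u_i}-\frac{z_j}{u_j}\bigg)^2
  \ge a_*|z|^2-a_*\bigg(\sum_{i=1}^nz_i\bigg)^2.
\]
Lemma \ref{lem.glued} provides an entropy $h$ satisfying (A3), so Theorems \ref{thm.wsu} and \ref{thm.loc} apply.

\subsection{Maxwell--Stefan model}

These equations read $\pa_tu+\diver J=0$, $\na u=-D(u)J$, and $\sum_iJ_i=0$, with $D$ and $\K$ as above. The matrix $D(u)$ maps $Z$ into $Z$. Since $h''D\ge\lambda I$ on $Z$, the restriction $D(u)|_Z$ is invertible for all $u\in\K$. The diffusion matrix $A(u)=(D(u)|_Z)^{-1}\Pi$ is therefore Lipschitz continuous. For $z=D(u)y$ with $y\in Z$,
\[
  z^Th''(u)A(u)z=y^Th''(u)D(u)y\ge\lambda|y|^2\ge c|z|^2.
\]
Thus, (A3) holds. In particular, the bounded weak solutions of \cite{JuSt13} are unique for a short time whenever $u^0\in\VMO(\Omega)$, for instance if $u^0\in C^0(\overline\Omega)$, or if $d\le2$ and $u^0\in H^1(\Omega)$.

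Whether the weak solutions to these particular models are unique for all times is not decided here. Theorem \ref{thm.non}, in which we have not tried to minimize $N$, shows that a proof would have to use more than boundedness and the entropy structure.

\end{document}
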